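\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand\ome{\omega}
\newcommand\nm[1]{\lVert #1\rVert}
\newcommand\bd{\bar\delta}
\newcommand\bg{\bar\gamma}
\newcommand\EFA{\mathrm{EFA}}

\begin{document}

\title{Exact ordinal-valued Ramsey numbers\\ for colourings of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least ordinal $\alpha$ such that every $k$-colouring of pairs from an
$\alpha$-large set, in the sense of Ketonen and Solovay, has an $\ome^n$-large homogeneous
set. For $k\ge2$ and $n\ge1$ this ordinal is $\ome^{kn+1}+\ome\cdot\lceil\log_2k\rceil$,
except that it is $\ome^3$ when $k=2$ and $n=1$. It was previously known to lie between
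$\ome^{kn-1}$ and $\ome^{kn+3}$. We also find the exact value when each colour has its own
target $\ome^\gamma$, with $\gamma$ any successor ordinal below $\varepsilon_0$. If limit
exponents are allowed, we find it up to an additive term of at most
$\ome\cdot\lceil\log_2k\rceil$.
\end{abstract}

\section*{Introduction}

This paper settles a quantitative question in finite Ramsey theory that arose in the proof
theory of arithmetic.

Ketonen and Solovay \cite{KS81} measure finite sets of positive integers by ordinals. The
part of their scale that matters most here can be described as follows:
\begin{itemize}
\item the $\ome^0$-large sets are the nonempty ones;
\item an $\ome^n\cdot m$-large set consists of $m$ sets, each $\ome^n$-large, placed one
after another;
\item $X$ is $\ome^{n+1}$-large if the removal of its least element $x$ leaves an
$\ome^n\cdot x$-large set.
\end{itemize}
Write $\alpha\to(\beta)^2_k$ if, whenever $X$ is $\alpha$-large and $\min X$ is
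sufficiently large, each $k$-colouring of $[X]^2$ has a $\beta$-large homogeneous set. The
question is to find the least $\alpha$ for which $\alpha\to(\ome^n)^2_k$.

For $n=1$, it was shown in \cite{KS81} that $\ome^{k+4}$ suffices. For general $n$, the
results of Bigorajska and Kotlarski \cite{BK02} give a bound above $\ome^\ome$. Patey and
Yokoyama \cite{PY} discovered that a bound below $\ome^\ome$ exists, a fact which lies
behind their conservation theorem for Ramsey's theorem for pairs. Ko{\l}odziejczyk and
Yokoyama \cite{KY} then obtained the explicit estimate $\ome^{300n}\to(\ome^n)^2_2$. The
best upper bound we know of is due to Le Hou\'erou and Patey \cite{LHP}:
\[ \ome^{kn+3}\to(\ome^n)^2_k. \]
As noted in \cite{LHP}, a theorem of Kotlarski, Piekart and Weiermann
\cite[Theorem 5.4]{KPW}, proved for a slightly different notion of largeness, yields the
lower bound $\ome^{kn-1}$.

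We close the gap. For all $k\ge2$ and $n\ge1$ with $kn\ge3$, we prove that
\begin{equation}\label{eq:main}
\ome^{kn+1}+\ome\cdot\lceil\log_2k\rceil\;\to\;(\ome^n)^2_k,
\end{equation}
and that \emph{no smaller ordinal} can stand on the left. In particular, the optimal
replacement for $\ome^{300n}$ is $\ome^{2n+1}+\ome$ when $n\ge2$. In the remaining case
$k=2$, $n=1$, the answer is $\ome^3$. These upper bounds hold as soon as $\min X\ge3$,
whereas the counterexamples can be taken with arbitrarily large minimum. The same proofs
cover different targets for different colours, as well as infinite exponents below
$\varepsilon_0$, with $kn$ replaced by the natural sum of the exponents. Natural sums and
products are familiar from the pigeonhole principle for large sets \cite{BK99,LHP}, and
related results about ranks of well-founded relations and trees can be found in
\cite{BG,CD}.

The arguments of \cite{KY} and \cite{LHP} decompose Ramsey's theorem into an
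Erd\H{o}s--Moser principle and a principle about transitive colourings. We use a single
induction instead. It borrows groupings from \cite{PY}, and from \cite{KY} the method of
obtaining them by stabilizing colours from below and from above. Our groups are made sparse
during the induction, which costs only $1$ in the exponent. Triangle-free graphs with no
big independent sets show that this cost is unavoidable. The last term in \eqref{eq:main}
comes from a pigeonhole argument that needs about $k\cdot\min X$ groups: each
$\ome$-large set at the beginning of $X$ doubles the number of groups available.

Section~\ref{sec:general} fixes the notation and states the results.
Section~\ref{sec:proofs} contains the proofs of the upper and lower bounds.
Section~\ref{sec:formal} comments on the axioms needed for the upper bound.

\section{Large sets and their Ramsey numbers}\label{sec:general}

Throughout, ordinals are below $\varepsilon_0$, the sets being measured are finite sets of
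positive integers, and $k\ge2$ is the number of colours. We write $X<Y$ if each element of
$X$ is below each element of $Y$, and call sets $X_1<\dots<X_m$ \emph{successive}. For
nonempty $X$, put $X^-=X\setminus\{\max X\}$.

Let $x\ge1$. Put $0[x]=0$. If $\alpha=\beta+\ome^\gamma$, where $\ome^\gamma$ is the last
term in the expansion of $\alpha$ as a nonincreasing sum of powers of $\ome$, put
\[
\alpha[x]=\begin{cases}
\beta&\text{if }\gamma=0,\\
\beta+\ome^{\eta}\cdot x&\text{if }\gamma=\eta+1,\\
\beta+\ome^{\gamma[x]}&\text{if $\gamma$ is a limit.}
\end{cases}
\]
The \emph{norm} $\nm\alpha$ is the greatest coefficient occurring hereditarily in the
Cantor normal form of $\alpha$. That is, $\nm0=0$, and the norm of
$\sum_i\ome^{\alpha_i}\cdot m_i$, with strictly decreasing exponents and $m_i\ge1$, is the
maximum of all $\nm{\alpha_i}$ and $m_i$.

We use three known facts. The first is immediate, the second comes from
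\cite[Lemma 2.1]{BK06}, and the third from \cite[Theorem 2.4]{KS81}. All three are
recorded, with the present conventions, in \cite[Section 2]{LHP}.

\begin{lem}\label{lem:fs}
Let $x\ge1$.
\begin{enumerate}
\item $\nm{\alpha[x]}\le\max\{\nm\alpha,x\}$.
\item If $\alpha<\beta$ and $\nm\alpha<x$, then $\alpha\le\beta[x]$. The inequality is
strict if $\beta$ is a limit.
\item If $1\le u<x$, then $\alpha[u]$ is obtained from $\alpha[x]$ by finitely many
(possibly zero) applications of the map $\xi\mapsto\xi[x]$.
\end{enumerate}
\end{lem}

\begin{definition}[largeness and Ramsey numbers]\leavevmode
\begin{enumerate}
\item A set $\{x_0<\dots<x_{\ell-1}\}$ is \emph{$\alpha$-large} if
$\alpha[x_0]\dots[x_{\ell-1}]=0$.
\item Given $P:[X]^2\to k$, a set $H\subseteq X$ is \emph{$c$-homogeneous} if all its
pairs have colour $c$. We write $X\to(\beta_0,\dots,\beta_{k-1})$ if every such $P$ has,
for some $c<k$, a $\beta_c$-large $c$-homogeneous set.
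\item $R(\beta_0,\dots,\beta_{k-1})$ is the least $\alpha$ such that
$X\to(\beta_0,\dots,\beta_{k-1})$ holds for all $\alpha$-large $X$ with sufficiently large
minimum.
\end{enumerate}
\end{definition}

The next lemma is standard. Its first two parts will usually be applied without comment.

\begin{lem}\label{lem:large}\leavevmode
\begin{enumerate}
\item Supersets of $\alpha$-large sets are $\alpha$-large.
\item Suppose that every exponent in the Cantor normal form of $\beta$ is at least as large
as every exponent in that of $\alpha$. Then $X$ is $(\beta+\alpha)$-large if and only if
$X=Y\cup Z$, where $Y<Z$, $Y$ is $\alpha$-large and $Z$ is $\beta$-large.
\item If $X$ is $\beta$-large, $\alpha\le\beta$ and $\nm\alpha<\min X$, then $X$ is
$\alpha$-large.
\item If $\delta>0$, $1\le u<\min Y$ and $Y$ is $\ome^{\delta[u]}\cdot u$-large, then
$\{u\}\cup Y$ is $\ome^\delta$-large.
\end{enumerate}
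\end{lem}

\begin{proof}
For 1, we first show by induction on $|X|$ that an $\alpha$-large set $X$ lying above
$u\ge1$ is $\alpha[u]$-large. This is trivial for empty $X$. Otherwise let $x=\min X$. The
set $X\setminus\{x\}$ is $\alpha[x]$-large, so it is $\alpha[u][x]$-large by
Lemma~\ref{lem:fs}.3 and repeated use of the induction hypothesis. Hence $X$ is
$\alpha[u]$-large. Applying this to the part of a set that lies above a new element $u$, we
see that inserting $u$ preserves largeness.

For 2, note that $(\beta+\alpha)[x]=\beta+\alpha[x]$ when $\alpha>0$. So $X$ is
$(\beta+\alpha)$-large exactly if it has an $\alpha$-large initial segment and the removal
of the shortest one leaves a $\beta$-large set. Now use 1.

For 3, let $x=\min X$. Lemma~\ref{lem:fs} gives $\alpha[x]\le\beta[x]$ and
$\nm{\alpha[x]}\le x$, so we can argue by induction on $|X|$. Part 4 holds because
$\ome^\delta[u]$ is either $\ome^{\delta[u]}\cdot u$ or $\ome^{\delta[u]}$.
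\end{proof}

Thus, for finite $m$, an $\ome^{m+1}$-large set is $\ome^m$-large, and an $\ome^m$-large
set has more than $m$ elements. A set $Y$ is $\ome$-large exactly if $|Y|>\min Y$, and then
$\max Y\ge2\min Y$. It follows that $\max Y\ge2^{\min Y}$ for $\ome^2$-large $Y$. Writing
$E(u)=2^{2^u}$, we get:
\begin{equation}\label{eq:gap}
\text{if $\{u\}<Y<Y'$ and $Y,Y'$ are $\ome^2$-large, then $E(u)<\max Y'$.}
\end{equation}

The natural sum $\oplus$ adds Cantor normal forms coefficientwise. For a tuple
$\bd=(\delta_0,\dots,\delta_{k-1})$, put $\Sigma\bd=\delta_0\oplus\dots\oplus\delta_{k-1}$
and $\nm\bd=\max_c\nm{\delta_c}$, so that $\nm\bd\le\nm{\Sigma\bd}\le k\nm\bd$. Let
$\bd[c,x]$ be the tuple obtained from $\bd$ by replacing $\delta_c$ with $\delta_c[x]$.

\begin{lem}\label{lem:sum}
Let $\Delta=\Sigma\bd>0$ and $x\ge1$. Then $\Sigma(\bd[c,x])\le\Delta[x]$ for every $c$ with
$\delta_c>0$, and equality holds for at least one such $c$.
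\end{lem}

\begin{proof}
Let $\ome^\xi$ be the last term of $\delta_c$. We obtain $\Sigma(\bd[c,x])$ from $\Delta$ by
deleting one term $\ome^\xi$ and inserting the terms of $\ome^\xi[x]$, all of which are
smaller. If $\xi$ is the least exponent of $\Delta$, as it is for some $c$, the result is
$\Delta[x]$. Otherwise the result is below the sum of those terms of $\Delta$ whose
exponent is at least $\xi$, and that sum is at most $\Delta[x]$.
\end{proof}

The bound to be improved is the following.

\begin{thm}[Le Hou\'erou--Patey \cite{LHP}]
Let $n\ge1$. If $X$ is $\ome^{kn+3}$-large and $\min X\ge18$, then every $k$-colouring of
$[X]^2$ has an $\ome^n$-large homogeneous set.
\end{thm}

From now on, fix a tuple $\bg=(\gamma_0,\dots,\gamma_{k-1})$ of nonzero ordinals, and put
\[ \Gamma=\Sigma\bg,\qquad q=\lceil\log_2k\rceil. \]
Note that $1+\Gamma$ equals $\Gamma+1$ for finite $\Gamma$ and equals $\Gamma$ for infinite
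$\Gamma$. Also, $\Gamma\ge3$ unless $\bg=(1,1)$. Here is our main theorem.

\begin{thm}\label{thm:main}
We have $R(\ome,\ome)=\ome^3$. If $\Gamma\ge3$, then
\[
\ome^{1+\Gamma}\le R(\ome^{\gamma_0},\dots,\ome^{\gamma_{k-1}})\le\ome^{1+\Gamma}+\ome\cdot q,
\]
and the second inequality is an equality whenever all $\gamma_c$ are successors, in
particular whenever they are all finite.
\end{thm}

It is the conjunction of two more precise statements.

\begin{thm}[upper bounds]\label{thm:upper}
Let $\min X\ge3$.
\begin{enumerate}
\item Let $\Gamma\ge3$, and if $\Gamma$ is infinite, assume also that $\min X\ge\nm\Gamma$.
If $X$ is $(\ome^{1+\Gamma}+\ome\cdot q)$-large, then
$X\to(\ome^{\gamma_0},\dots,\ome^{\gamma_{k-1}})$.
\item If $X$ is $\ome^3$-large, then $X\to(\ome,\ome)$.
\end{enumerate}
\end{thm}

\begin{thm}[lower bounds]\label{thm:lower}
In each of the following cases, there are $\alpha$-large sets $X$ with arbitrarily large
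minimum such that $X\not\to(\ome^{\gamma_0},\dots,\ome^{\gamma_{k-1}})$:
\begin{enumerate}
\item $\alpha<\ome^{1+\Gamma}$;
\item $\alpha<\ome^{1+\Gamma}+\ome\cdot q$, all $\gamma_c$ are successors, and $\Gamma\ge3$.
\end{enumerate}
\end{thm}

\section{Computing the Ramsey numbers}\label{sec:proofs}

We need two classical results about finite graphs.
\begin{itemize}
\item The Erd\H{o}s--Szekeres bound, in its multicolour form \cite{GG}: any $k$-colouring
of pairs from a set with at least $(t_0+\dots+t_{k-1})!/(t_0!\cdots t_{k-1}!)$ elements
has, for some $c$, a $c$-homogeneous set of size $t_c+1$. In particular, $k^{kp}$ elements
guarantee a homogeneous set of size $p+1$.
\item A theorem of Erd\H{o}s \cite{Er61}: there are triangle-free graphs on $m$ vertices
whose independent sets have size $O(\sqrt m\log m)$. We only use the bound $o(m)$.
\end{itemize}
We also record the elementary estimate
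\begin{equation}\label{eq:est}
u^{(u+1)^2}\le E(u)\qquad\text{for }u\ge16.
\end{equation}
A reader interested only in \eqref{eq:main} may take all exponents to be finite and skip
the limit cases. Then $\delta[x]=\delta-1$ for every nonzero exponent $\delta$.

\subsection{Rich sets and groupings}\label{subsec:rich}

In this subsection, all sets are subsets of a fixed set whose pairs carry a fixed
$k$-colouring $P$.

\begin{definition}[richness]
Let $p\ge1$. A nonempty set $H$ is a \emph{$(\bd,p)$-witness of colour $c$} if $H$ is
$c$-homogeneous and $H^-$ is $\ome^{\delta_c}\cdot p$-large. For $\mu\ge1$, a set $B$ is
\emph{$(\mu,p)$-rich} if, for every $\bd$ with $\Sigma\bd<\mu$ and $\nm\bd\le p$, it
contains a $(\bd,p)$-witness of some colour.
\end{definition}

Entries of $\bd$ may be zero, so rich sets are nonempty. The last element of a witness is
kept in reserve: it will be the first element of a large set completed by the next witness.
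This is how the following lemma joins witnesses together.

\begin{lem}\label{lem:chain}
Let $B_0<\dots<B_p$ be nonempty sets such that every pair meeting two of them has colour
$c$. Suppose that for $1\le i\le p$ the set $B_i$ is $(\mu,p_i)$-rich, where
$\max B_{i-1}\le p_i<\min B_i$, and that $1\le p\le p_1$. If $\Sigma\bd\le\mu$ and
$\nm\bd\le p_1$, then $B_0\cup\dots\cup B_p$ contains a $(\bd,p)$-witness.
\end{lem}

\begin{proof}
If $\delta_c=0$, take one element from each $B_i$. So let $\delta_c>0$, and pick
$u_0\in B_0$. Suppose that $1\le i\le p$ and $u_{i-1}\in B_{i-1}$ has been chosen. The
tuple $\bd[c,u_{i-1}]$ has natural sum less than $\mu$ and norm at most $p_i$, so $B_i$
contains a $(\bd[c,u_{i-1}],p_i)$-witness $H_i$. If its colour is not $c$, then $H_i$ is a
$(\bd,p)$-witness and we are done. Otherwise $\{u_{i-1}\}\cup H_i^-$ is
$\ome^{\delta_c}$-large by Lemma~\ref{lem:large}.4, since $u_{i-1}\le p_i$. We put
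$u_i=\max H_i$ and continue.

If all $H_i$ have colour $c$, then $H=\{u_0\}\cup H_1\cup\dots\cup H_p$ is $c$-homogeneous,
and $H^-$ is the union of the $p$ successive $\ome^{\delta_c}$-large sets
$\{u_{i-1}\}\cup H_i^-$.
\end{proof}

We now show that large sets are rich. The statement includes an additional colouring $Q$ of
single elements, which lets the induction hypothesis do the work of stabilizing $P$ between
groups.

\begin{lem}\label{lem:rich}
Let $\mu\ge1$, let $p,s$ be positive integers, and let $X$ be $\ome^{1+\mu}$-large with
\[ \min X\ge4sk^{kp}\qquad\text{and}\qquad\min X>\nm\mu. \]
For every $Q:X\to s$ there is a $(\mu,p)$-rich set $B\subseteq X$ on which $Q$ is constant.
If $\mu\ge2$, we can also ensure that $E(\max B)<\max X$.
\end{lem}

\begin{proof}
We use induction on $\mu$, for all $p,s,X,Q$ simultaneously. Put $x=\min X$ and
$\ell=sk^{kp}$. Then $\ell\ge4$ and $x\ge4\ell\ge\max\{16,3\ell+2\}$.

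\emph{The case $\mu=1$.} Since $|X|>x\ge\ell$, the colouring $Q$ is constant on some
$k^{kp}$ elements. Among them is a $P$-homogeneous set $B$ of size $p+1$. This is a witness
for the zero tuple, which is the only tuple to be considered.

\emph{The limit case.} Let $\nu=\mu[kp+1]$. By Lemma~\ref{lem:fs}.2, every ordinal below
$\mu$ of norm at most $kp$ is below $\nu$. Hence $\nu>2$, and every $(\nu,p)$-rich set is
$(\mu,p)$-rich. We have $1+\nu=\nu$ unless $\mu=\ome$, in which case $1+\nu=kp+2$. So both
$\nu$ and $\ome^{1+\nu}$ have norm at most $\max\{\nm\mu,kp+2\}<x$. By
Lemma~\ref{lem:large}.3, $X$ is $\ome^{1+\nu}$-large, and the induction hypothesis for
$\nu$ provides $B$.

\emph{The case $\mu=\nu+1$ with $\nu\ge1$.} Split $X$ into successive sets
$X_0=\{x\},X_1,\dots,X_x$, where $X_1,\dots,X_x$ are $\ome^{1+\nu}$-large and therefore
$\ome^2$-large. We use only every third set. For $1\le i\le\ell$, let $p_i=\max X_{3i-3}$
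and $s_i=sk^{2p_i}$. The numbers $4s$, $k$, $\ell$ and $16$ are all at most $x\le p_i$, so
\eqref{eq:est} and \eqref{eq:gap} give
\begin{equation}\label{eq:room}
4s_ik^{kp_i}\le p_i^{\,1+2p_i+p_i^2}\le E(p_i)<\min X_{3i}.
\end{equation}

We choose $B_i\subseteq X_{3i}$ for $i=\ell,\ell-1,\dots,1$, in this order. Once $B_j$ has
been chosen for all $j>i$, let $Q_i(v)$, for $v\in X_{3i}$, consist of the following data:
\[
Q(v),\qquad \langle P(u,v):u\in X,\ u\le p_i\rangle,\qquad
\langle P(v,\min B_j):i<j\le\ell\rangle.
\]
The map $Q_i$ takes at most $sk^{p_i}k^\ell\le s_i$ values, and $\nm\nu\le\nm\mu<x$. By
\eqref{eq:room} and the induction hypothesis, there is a $(\nu,p_i)$-rich set
$B_i\subseteq X_{3i}$ on which $Q_i$ is constant.

Now $Q$ is constant on each $B_i$, and for $i<j$, $u\in B_i$ and $v\in B_j$ we have
\[ P(u,v)=P(u,\min B_j)=P(\min B_i,\min B_j). \]
Apply the pigeonhole principle and Ramsey's theorem to the $\ell$ numbers $\min B_i$. This
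gives indices $i_0<\dots<i_p$ such that $Q$ is constant on
$B=B_{i_0}\cup\dots\cup B_{i_p}$ and all pairs meeting two of these groups have the same
colour. Since $\Sigma\bd<\mu$ means $\Sigma\bd\le\nu$, Lemma~\ref{lem:chain}, applied with
$\nu$ and the numbers $p_{i_1},\dots,p_{i_p}$, shows that $B$ is $(\mu,p)$-rich. Finally,
$X_{3\ell+1}$ and $X_{3\ell+2}$ lie above $B$, so $E(\max B)<\max X$ by \eqref{eq:gap}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{subsec:upper}

Lemma~\ref{lem:rich} applies Ramsey's theorem to the groups, which requires exponentially
many of them. At the top level we cannot afford this. However, for a colouring with no
large homogeneous set, the colour between two top-level groups turns out to depend only on
the later group, so the pigeonhole principle is enough.

\begin{proof}[Proof of Theorem~\ref{thm:upper}.1]
Suppose that $P:[X]^2\to k$ has no $\ome^{\gamma_c}$-large $c$-homogeneous set for any $c$.
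The set $X$ consists of $q$ successive $\ome$-large sets followed by an
$\ome^{1+\Gamma}$-large set $Z$. Put $a=\min X$ and $y=\min Z$. Any number above an
$\ome$-large set with minimum $u$ is at least $2u+1$. Hence $y+1\ge2^q(a+1)\ge k(a+1)$, and
so
\begin{equation}\label{eq:y}
y>ka.
\end{equation}

Let $\mu=\Gamma[a]$. Then $\mu\ge2$. If $\Gamma$ is infinite, then $\Gamma>\ome$ because
$k\ge2$, so $\mu$ is infinite too. The set $Z\setminus\{y\}$ is $\ome^{1+\mu}\cdot y$-large.
For successor $\Gamma$ this holds by definition. For limit $\Gamma$ it follows from
Lemma~\ref{lem:large}.3, since $Z\setminus\{y\}$ is $\ome^{\Gamma[y]}$-large and
$\ome^{1+\mu}\cdot y=\ome^\mu\cdot y$ is an ordinal below $\ome^{\Gamma[y]}$ of norm $y$.
Split $Z\setminus\{y\}$ into successive $\ome^{1+\mu}$-large sets $X_1,\dots,X_y$.

We use $X_1$ only to create a gap. Let $m=\Gamma-1$ if $\Gamma$ is finite, and $m=2$
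otherwise. Then $X_1$ is $\ome^{m+1}$-large, so it contains three successive $\ome^m$-large
sets. Let $p_2$ be the maximum of the first one. As $m\ge2$, we have $p_2\ge2^y$ and
$p_2\ge m+1$. Together with the assumption on $\min X$ and \eqref{eq:gap}, this yields
\[ p_2\ge\max\{16,k,y,\nm\Gamma\},\qquad E(p_2)<\min X_2. \]
In particular, $\nm\mu\le p_2$ and $\nm\bg\le p_2$.

Put $B_1=\{y\}$. For $i=2,\dots,y$, suppose that we have $p_i\ge p_2$ with
$E(p_i)<\min X_i$. By \eqref{eq:est}, $4k^{p_i}k^{kp_i}<\min X_i$. We can therefore apply
Lemma~\ref{lem:rich} to $X_i$ with $p=p_i$, $s=k^{p_i}$ and
$Q(v)=\langle P(u,v):u\in X,\ u\le p_i\rangle$. We get a $(\mu,p_i)$-rich set
$B_i\subseteq X_i$ such that $P(u,\cdot)$ is constant on $B_i$ for each $u\in X$ with
$u\le p_i$. Moreover, $p_{i+1}=\max B_i$ satisfies $E(p_{i+1})<\max X_i$, so the
construction can continue. For $1\le i\le y$, let $c_i$ be the value of $P(a,\cdot)$ on
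$B_i$.

\begin{claim*}
If $2\le i\le y$, $u\in X$, $u\le p_i$ and $v\in B_i$, then $P(u,v)=c_i$.
\end{claim*}

\noindent\emph{Proof of Claim.} Suppose that the value of $P(u,\cdot)$ on $B_i$ is
$c'\ne c_i$. Let $\bd=\bg[c_i,a][c',u]$. By Lemma~\ref{lem:sum},
$\Sigma\bd<\Sigma(\bg[c_i,a])\le\mu$. Also $\nm\bd\le p_i$. So $B_i$ contains a
$(\bd,p_i)$-witness $H$ of some colour $d$. Consider $\{a\}\cup H$ if $d=c_i$, the set
$\{u\}\cup H$ if $d=c'$, and $H$ itself otherwise. This set is $d$-homogeneous and
$\ome^{\gamma_d}$-large, by Lemma~\ref{lem:large}.4 in the first two cases. That
contradicts the choice of $P$ and proves the claim.

\medskip

By \eqref{eq:y}, there are $a+1$ indices $i_0<\dots<i_a$ for which $c_i$ has the same value
$c$. By the Claim, every pair meeting two of the sets $B_{i_0},\dots,B_{i_a}$ has colour
$c$. The tuple $\bg[c,a]$ has natural sum at most $\mu$ and norm at most $p_2$. Hence
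Lemma~\ref{lem:chain}, with $p=a$ and the numbers $p_{i_1},\dots,p_{i_a}$, gives a
$(\bg[c,a],a)$-witness $H\subseteq B_{i_0}\cup\dots\cup B_{i_a}$. (That lemma does not
require the first set to be rich, so $i_0=1$ is allowed.) If $H$ has colour $d\ne c$, it is
$\ome^{\gamma_d}$-large. If it has colour $c$, then $\{a\}\cup H$ is $c$-homogeneous and
$\ome^{\gamma_c}$-large. Both cases contradict the choice of $P$.
\end{proof}

For $\bg=(1,1)$, each block after the first can be made to supply two elements, and this
saves the term $\ome\cdot q$. The argument uses off-diagonal finite Ramsey numbers, in the
spirit of the work of Erd\H{o}s and Mills on intervals \cite{EM}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}.2]
Let $a=\min X$, and split $X\setminus\{a\}$ into successive $\ome^2$-large sets
$X_1,\dots,X_a$. Suppose that $P:[X]^2\to2$ has no $\ome$-large homogeneous set. Put
$V_c=\{v\in X\setminus\{a\}:P(a,v)=c\}$ for $c<2$. We construct sets
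$K_i\subseteq X_1\cup\dots\cup X_i$, for $1\le i\le a$, such that $|K_i|=2i-1$ and
$K_i\cap V_c$ is $c$-homogeneous for both $c$. This suffices: for some $c$ we will have
$|K_a\cap V_c|\ge a$, and then $\{a\}\cup(K_a\cap V_c)$ is homogeneous and $\ome$-large.

Let $K_1=\{\min X_1\}$. Suppose that $i\ge2$ and $K_{i-1}$ is given, and let $x=\min X_i$.
Then $x>\max X_1\ge2^{a+1}\ge16$, so $x^a\le2^{(\log_2x)^2}\le2^x$. For
$u\in K_{i-1}\cap V_c$, put
\[ D_u=\{v\in X_i\cap V_c:P(u,v)=1-c\}. \]
This set has no $c$-homogeneous subset of size $a$ and no $(1-c)$-homogeneous subset of
size $u$, since adding $a$, respectively $u$, would give an $\ome$-large homogeneous set.
Thus $|D_u|<\binom{a+u-2}{a-1}\le u^{a-1}$. Let $W$ be the set of elements of $X_i$ that
belong to no $D_u$. All elements of $K_{i-1}$ are below $x$, so
$|X_i\setminus W|\le x^a\le2^x$.

We check that $W$ is $\ome$-large. Split $X_i\setminus\{x\}$ into successive $\ome$-large
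sets $Y_1,\dots,Y_x$. Since $|Y_{x-2}|>\min Y_{x-2}\ge2^{x-3}\min Y_1\ge2^x$, there is some
$g\in W\cap Y_{x-2}$. Moreover,
\[ |Y_x|>\min Y_x>2\min Y_{x-1}>2\max Y_{x-2}\ge g+2^x. \]
So $W$ has at least $g$ elements above $g$, as required.

If $W$ meets both $V_0$ and $V_1$, form $K_i$ by adding to $K_{i-1}$ one element of
$W\cap V_0$ and one of $W\cap V_1$. Otherwise $W\subseteq V_c$ for some $c$. Being
$\ome$-large, $W$ is not $(1-c)$-homogeneous, so it contains a pair of colour $c$, and we
add that pair. By the definition of $W$, the set $K_i$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{subsec:lower}

The counterexamples use the classical product construction, in which coloured blocks are
placed side by side and joined in a single colour. For earlier lower bound constructions
involving large sets, see \cite{EM,BK06,KPW}. We leave a long gap before each block, and we
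use triangle-free graphs as the innermost blocks.

Call a set \emph{$0$-thin} if it has at most one element. For $\delta>0$, call it
\emph{$\delta$-thin} if it is not $\ome^\delta$-large. Singletons are $\delta$-thin for
every $\delta$. Let $\sigma_\delta(G)$ be the least number of successive $\delta$-thin sets
with union $G$. Then $\sigma_\delta(G)\le|G|=\sigma_0(G)$, and
$\sigma_\delta(G\cup G')\le\sigma_\delta(G)+\sigma_\delta(G')$ whenever $G<G'$.

\begin{lem}\label{lem:thin}
If $G\ne\emptyset$ and $\sigma_\delta(G)\le\min G$, then $G$ is $(\delta+1)$-thin.
\end{lem}

\begin{proof}
This is clear for $\delta=0$. Let $\delta>0$ and $g=\min G$, and split $G$ into
$\delta$-thin sets $G_1<\dots<G_t$ with $t\le g$. If $G$ were $\ome^{\delta+1}$-large, it
would contain $\ome^\delta$-large sets $Y_1<\dots<Y_g$. No $Y_i$ is contained in a single
$G_j$, so by induction on $i$, the number $\max Y_i$ belongs to some $G_j$ with $j>i$. For
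$i=g$ this is impossible.
\end{proof}

\begin{lem}\label{lem:block}
Let $c_*<k$, let $L,p$ be positive integers, and let $\Delta=\Sigma\bd\ge1$. There are a
set $A$ with $\min A>p$ and a colouring $P:[A]^2\to k$ such that $\{p\}\cup A^-$ is
$\ome^{1+\Delta}$-large and, for each $c<k$, every nonempty $c$-homogeneous set
$G\subseteq A$ satisfies the following.
\begin{enumerate}
\item[(a)] If $\delta_c=0$, then $|G|\le2$. If in addition $c=c_*$ and $k\ge3$, then
$|G|=1$.
\item[(b)] If $\delta_c>0$, then $G$ is $\delta_c$-thin.
\item[(c)] If $\delta_c=\eta+1$, then $\sigma_\eta(G)\le\min G-L$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $c_*$ and $L$. We use induction on $\Delta$, for all $p$ simultaneously.

Suppose that $\Delta=1$, and let $b$ be the colour with $\delta_b=1$. Choose a colour
$b'\ne b$, with $b'\ne c_*$ if $k\ge3$. Let $A=[z,2^{p+1}z]$ for a large $z>p$. The interval
$[z,2^p(z+1)-1)$ is $\ome\cdot p$-large and contained in $A^-$, so $\{p\}\cup A^-$ is
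$\ome^2$-large. By Erd\H{o}s's theorem, if $z$ is large enough in terms of $p$ and $L$,
there is a triangle-free graph on $A$ whose independent sets have size at most $z-L$. Give
its edges colour $b'$ and all other pairs colour $b$. Then (a), (b) and (c) hold.

Suppose that $\Delta\ge2$. By Lemma~\ref{lem:sum}, there is $b$ such that $\delta_b>0$ and
$\Sigma(\bd[b,p])=\Delta[p]\ge1$. Put $\eta=\delta_b[p]$, choose
$z>\max\{2p+L,\nm\eta+1\}$, and let $A_0=\{z\}$. For $i=1,\dots,p$, let $A_i$ be the
coloured set given by the induction hypothesis for the tuple $\bd[b,p]$ and the number
$\max A_{i-1}$. Put $A=A_0\cup\dots\cup A_p$, and give colour $b$ to every pair that meets
two of these sets.

The set $A^-$ is the union of the $p$ successive sets $\{\max A_{i-1}\}\cup A_i^-$, so it is
$\ome^{1+\Delta[p]}\cdot p$-large. We have $(1+\Delta)[p]=1+\Delta[p]$ unless
$\Delta=\ome$, in which case the two sides are $p$ and $p+1$, respectively. In either case
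$A^-$ is $\ome^{(1+\Delta)[p]}\cdot p$-large, so $\{p\}\cup A^-$ is $\ome^{1+\Delta}$-large
by Lemma~\ref{lem:large}.4.

A $c$-homogeneous set with $c\ne b$ lies inside one $A_i$. It satisfies (a)--(c) by the
induction hypothesis if $i\ge1$, and by the choice of $z$ if $i=0$. Now let $G$ be nonempty
and $b$-homogeneous. For $i\ge1$, properties (a) and (b) of $A_i$ give
$\sigma_\eta(G\cap A_i)\le2$. Therefore
\[ \sigma_\eta(G)\le2p+1\le z-L\le\min G-L, \]
and $G$ is not $\ome^{\eta+1}$-large by Lemma~\ref{lem:thin}. If $\delta_b$ is a successor,
this proves (b) and (c). If $\delta_b$ is a limit, then $\eta+1<\delta_b$ and
$\nm{\ome^{\eta+1}}\le\nm\eta+1<\min G$, so (b) follows from Lemma~\ref{lem:large}.3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For part 1, take any $p>\nm\alpha$, and let $A$ be given by Lemma~\ref{lem:block} for
$\bd=\bg$, $L=1$ and $c_*=0$. Then $A$ is $\ome^{1+\Gamma}[p]$-large, and
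$\alpha\le\ome^{1+\Gamma}[p]$ by Lemma~\ref{lem:fs}.2. So $A$ is $\alpha$-large by
Lemma~\ref{lem:large}.3, and by (b) we can take $X=A$.

For part 2, write $\gamma_c=\eta_c+1$ and $\Gamma=\mu+1$. Choose a positive integer $t$
such that
\[ \alpha\le\beta:=\ome^{1+\Gamma}+\ome\cdot(q-1)+t. \]
For a large $a>\max\{2,\nm\alpha\}$, put
\[ y=2^{q-1}(a+t+1)-1,\qquad h=\lceil\sqrt y\,\rceil. \]
Let $w_c=2$ if $k=2$ and $\eta_c=0$, and let $w_c=1$ otherwise. Since $\Gamma\ge3$, at most
one colour has $w_c=2$. Since $2^{q-1}\le k-1$, we have $y\le(k-1)(a+t+1)$ and
$h=O(\sqrt a)$. Thus, for all sufficiently large $a$,
\[
\sum_{c<k}\Bigl\lfloor\frac{a-h}{w_c}\Bigr\rfloor\ge\Bigl(k-\frac12\Bigr)(a-h)-1\ge y.
\]
We can therefore fix colours $c_1,\dots,c_y$ among which each $c$ occurs at most
$(a-h)/w_c$ times.

Let $A_0=[a,y+1]$. Divide $A_0$ into at most $h$ parts of size at most $h$, and use colour
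$0$ inside the parts and colour $1$ between them. Homogeneous subsets of $A_0$ then have
size at most $h$. For $i=1,\dots,y$, let $A_i$ be the coloured set given by
Lemma~\ref{lem:block} for
\[ \bd=\bg[c_i,a],\qquad c_*=c_i,\qquad L=a,\qquad p=\max A_{i-1}. \]
Here $\bd$ is $\bg$ with $\gamma_{c_i}$ replaced by $\eta_{c_i}$, so $\Sigma\bd=\mu$. Put
$X=A_0\cup\dots\cup A_y$. For $i<j$, give colour $c_j$ to every pair with one element in
$A_i$ and the other in $A_j$.

The interval $[a,a+t)$ is $t$-large, and $[a+t,y)$ is $\ome\cdot(q-1)$-large. Above $y$,
the set $X$ contains the $y$ successive $\ome^{1+\mu}$-large sets
$\{\max A_{i-1}\}\cup A_i^-$, so $\{v\in X:v\ge y\}$ is $\ome^{1+\Gamma}$-large. Hence $X$
is $\beta$-large, and it is $\alpha$-large by Lemma~\ref{lem:large}.3.

Let $G\subseteq X$ be nonempty and $c$-homogeneous. If $j\ge1$ and $c_j=c$, then
$\sigma_{\eta_c}(G\cap A_j)\le w_c$ by (a) and (b). So these blocks together contribute at
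most $a-h$ to $\sigma_{\eta_c}(G)$. By the colouring between blocks, the only other block
that $G$ can meet is the block $A_i$ containing $\min G$. There are three cases.
\begin{itemize}
\item If $i=0$, then $\sigma_{\eta_c}(G)\le h+(a-h)=a$.
\item If $i\ge1$ and $c_i=c$, then $\sigma_{\eta_c}(G)\le a-h$.
\item If $i\ge1$ and $c_i\ne c$, then $\sigma_{\eta_c}(G)\le(\min G-a)+(a-h)$ by (c).
\end{itemize}
In each case $\sigma_{\eta_c}(G)\le\min G$. By Lemma~\ref{lem:thin}, $G$ is not
$\ome^{\gamma_c}$-large.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
If a bound of the form $\ome^m$ is wanted, then for finite $\Gamma\ge3$ the best one is
$\ome^{\Gamma+2}$, and it too holds whenever $\min X\ge3$. Indeed, an
$\ome^{\Gamma+2}$-large set with minimum at least $3$ contains three successive
$\ome^{\Gamma+1}$-large sets. The second has minimum greater than $\Gamma+1>q$, so it is
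$\ome\cdot q$-large, and Theorem~\ref{thm:upper}.1 applies.

When some $\gamma_c$ is a limit, Theorem~\ref{thm:main} says that the Ramsey number is
$\ome^\Gamma+\rho$ for some $\rho\le\ome\cdot q$. We have not determined $\rho$ in that
case.
\end{remark}

\section{The upper bound in weak arithmetic}\label{sec:formal}

Applications to proof theory require the upper bound to be provable in a weak theory,
uniformly in $n$. The bound of \cite{KY} is provable in elementary function arithmetic
$\EFA$, which has the exponential function and induction for bounded formulas. The optimal
bound retains this property.

\begin{corollary}\label{cor:efa}
$\EFA$ proves Theorem~\ref{thm:upper} for finite exponents, as a single statement
quantifying over $k$, $\bg$ and $X$. In particular, $\EFA$ proves that for all $n\ge1$,
every $\ome^{2n+2}$-large set $X$ with $\min X\ge3$ satisfies $X\to(\ome^n,\ome^n)$.
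\end{corollary}

\begin{proof}
The basic properties of largeness below $\ome^\ome$ are available in $\EFA$ (see
\cite[Section 3]{KY}), as is the finite Ramsey theorem with the Erd\H{o}s--Szekeres bound.
For finite exponents the limit case of Lemma~\ref{lem:rich} never arises, so that lemma is
proved by ordinary induction on a number $\mu$. Fix the ambient set $X$ and the colouring
$P$. The induction formula then quantifies only over subsets of $X$, numbers
$p,s\le\max X$, maps from subsets of $X$ to $s$, and $k$-tuples of numbers at most $p$. The
codes of these objects are bounded by an elementary function of $k$ and $\max X$, so the
formula is bounded. The recursive constructions in Subsections~\ref{subsec:rich}
and~\ref{subsec:upper} produce sequences of at most $\max X$ subsets of $X$, and are
bounded in the same way. The final assertion follows as in the Remark above, using
Theorem~\ref{thm:upper}.2 when $n=1$.
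\end{proof}

Since $2n+2\le4n$, Corollary~\ref{cor:efa} can replace \cite[Corollary 3.1]{KY} in the
conservation proof given there, with the constant $4$ in place of $300$. That proof then no
longer needs the Ketonen--Solovay bound or the passage through transitive colourings.

\end{document}
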